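\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\Var}{Var}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}
\title{Face Density via Schubert Cells:\\ The Densest Small Sets in Ramanujan Complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}
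\maketitle

\begin{abstract}
A small set of vertices in a $d$-regular Ramanujan graph spans $O(\sqrt d)$ edges per vertex, and this order can be attained. The analogous question for Ramanujan complexes asks how many faces of a given type a small set can span. It is central to the vertex expanders of Hsieh, Lin, Mohanty, O'Donnell and Zhang, who gave upper bounds for triangles.

We answer this question for all faces in all dimensions, up to a lower order term in the exponent. For Ramanujan quotients of the building of $\PGL_k(\F_q((t)))$, the largest density is $q^{\kappa+O(k)}$. Here $\kappa$, which is typically of order $k^2$, is the value of an explicit max--min problem about inversions in words.

The answer is not the square root of the degree. For triangles with equally spaced colors the exponent of the degree tends to $(1+\sqrt5)/6=0.539\ldots$, a constant that comes from nontransitive dice. We also show that the strong density bound behind the cubical construction of lossless expanders is false for these complexes. For chambers with three vertices in the set we find the exact exponent, which is attained by closed orbits of a subgroup.

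The upper bounds follow from a Kruskal--Katona type theorem, which compares an arbitrary family of flags over $\F_q$ with a single Schubert cell.
\end{abstract}

\section{Introduction}

\paragraph{On small sets in Ramanujan graphs and complexes.}
Many applications of expanders rest on the sparsity of their small subgraphs. For Ramanujan graphs this sparsity is well understood. Kahale (\cite{kahale}) proved that a set of sublinear size in a $d$-regular Ramanujan graph induces average degree at most $\sqrt{d-1}+1+o(1)$. Kamber and Kaufman (\cite{kk}) showed that equality occurs in some number theoretic graphs.

Ramanujan complexes (\cite{li,lsv}) are the higher dimensional counterparts of these graphs. Hsieh, Lin, Mohanty, O'Donnell and Zhang (\cite{hlmoz}) bounded the number of triangles that a small set spans in such a complex. They used the bound to construct the first explicit two-sided vertex expanders that pass the spectral barrier. Lossless expanders were then obtained by Hsieh, Lubotzky, Mohanty, Reiner and Zhang (\cite{hlmrz}), who replaced the simplicial complexes by cubical ones. The true density of small sets in Ramanujan complexes remained open. To our knowledge it was not known whether the triangle bounds are tight, nor what the order of magnitude is for larger faces.

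\subsection{Face Density and Inversions in Words}

Let $k\ge2$, let $q$ be a prime power, and let $X$ be a Ramanujan quotient of the building of $\PGL_k(\F_q((t)))$. Our conventions are in Subsection~\ref{subsec:building}. The vertices of $X$ are colored by $\Z/k\Z$. The \emph{type} of a face is its set of colors, and a \emph{chamber} is a face with all $k$ colors. We write $|X|$ for the number of vertices. The notation $f\ll g$ means $f\le Cg$ with $C$ depending only on $k$, and $f\asymp g$ means $f\ll g\ll f$.

Call a non-empty set $U$ of vertices \emph{small} if $|U|\le q^{-k^2}|X|$. For a type $J$, let $X_J(U)$ be the set of faces of type $J$ contained in $U$. We want to determine
\[
\rho_J(X)=\max_{U\text{ small}}\frac{|X_J(U)|}{|U|}.
\]

List the colors of $J$ in cyclic order as $c_1,\dots,c_m$, with $m\ge2$. Let $n_i\ge 1$ be the gap from $c_i$ to the next color, so that $n_1+\dots+n_m=k$. Put
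\[
n(J)=\max_i n_i,\qquad \Delta(J)=\sum_{i<i'}n_in_{i'}.
\]
A vertex with color in $J$ lies in $D_J\asymp q^{\Delta(J)}$ faces of type $J$. For chambers we write $D\asymp q^{\binom k2}$. The case of graphs suggests that $\rho_J(X)$ is at most about $\sqrt{D_J}$. The correct exponent is the following one.

\begin{defn}\label{def:kappa}
A \emph{$J$-word} is a word $w=w_1\cdots w_k$ in which the letter $i$ occurs $n_i$ times, for $1\le i\le m$. For $1\le r\le m$, order the letters by
\[
r<_r r+1<_r\dots<_r m<_r1<_r\dots<_r r-1,
\]
and let $\inv_r(w)$ be the number of pairs $a<b$ with $w_b<_rw_a$. We define
\[
\kappa(J)=\max_w\ \min_{1\le r\le m}\inv_r(w).
\]
\end{defn}

This number does not depend on which color is listed first. We say that $X$ is \emph{large} if its injectivity radius exceeds a suitable constant depending on $k$ and $q$. Our main result is:

\begin{thm}[The face density of Ramanujan complexes]\label{thm:main}
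For every Ramanujan complex $X$ and every type $J$,
\[
\rho_J(X)\ll q^{\kappa(J)+k-n(J)}.
\]
If $X$ is large, then also $\rho_J(X)\gg q^{\kappa(J)}$.
\end{thm}

The two exponents differ by less than $k$. In contrast, $\Delta(J)$ has order $k^2$ unless one gap takes up almost the whole cycle. The lower bound comes from explicit finite subsets of the building, so it holds in every large quotient.

\subsection{Sets that are Denser than the Square Root}

Take $k=3a$ and $J=\{0,a,2a\}$, so that $D_J\asymp q^{3a^2}$. The spectral bound on edges gives $\rho_J(X)\ll q^{2a^2}$. Adding the expander mixing lemma in a link improves this exponent only by $O(a)$. On the other hand, a $J$-word describes three dice with $a$ faces each, and $\kappa(J)$ measures how nontransitive such dice can be.

\begin{thm}[Triangles and the golden ratio]\label{thm:golden}
Let $k=3a$, $J=\{0,a,2a\}$ and $\varphi=(1+\sqrt5)/2$. For every large Ramanujan complex $X$,
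\[
q^{\varphi a^2-4a}\ll\rho_J(X)\ll q^{\varphi a^2+2a}.
\]
For $k=9$ we have $\rho_J(X)\gg q^{14}$, while $\sqrt{D_J}\asymp q^{13.5}$.
\end{thm}

Thus the exponent of $D_J$ tends to $\varphi/3=0.539\ldots$ as $k$ grows. For chambers, $\kappa(J)$ is an extremal quantity for cyclic permutations that was studied by Adin, Bagno and Roichman (\cite{abr}). Their estimates lead to:

\begin{thm}[Chambers]\label{thm:chambers}
Let $J=\Z/k\Z$. For every large Ramanujan complex $X$,
\[
q^{(\frac12-\frac{\pi}{16})k^2-O(k)}\ll\rho_J(X)\ll q^{\frac13k^2+k}.
\]
\end{thm}

In terms of $D$, the exponent is asymptotically between $1-\pi/8=0.607\ldots$ and $2/3$.

\subsection{Chambers with Several Vertices in a Small Set}

The constructions of \cite{hlmoz,hlmrz} use a related quantity. For $2\le j\le k$, let
\[
\rho^{(j)}(X)=\max_{U\text{ small}}\frac{\#\{\text{chambers with at least $j$ vertices in }U\}}{|U|}.
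\]
In the cubical setting of \cite{hlmrz}, each cube has $k$ distinguished vertices and each vertex lies in $D$ cubes. A key step there shows that only $O_k(D^{5/8})|U|$ cubes have $2\sqrt k$ distinguished vertices in $U$. No such estimate holds for simplicial Ramanujan complexes.

\begin{thm}[Chambers meeting a small set]\label{thm:j}
Let $X$ be a large Ramanujan complex and $2\le j\le k$. Then
\[
\rho^{(j)}(X)\gg q^{\binom k2-\frac{(j-1)k}{2}}\asymp D^{\,1-\frac{j-1}{k-1}}.
\]
If $k\ge12j$, then also
\[
\rho^{(j)}(X)\ll q^{\binom k2-\frac{(j-1)k}{2}+\frac{j^2-1}{2}}.
\]
\end{thm}

The gap between the two exponents does not depend on $k$. By the lower bound, a saving of a fixed power of $D$ requires $j$ to be a positive proportion of $k$.

\subsection{Triangles and Closed Orbits}

For $j=3$ we can remove the gap altogether.

\begin{thm}[The exact exponent for three vertices]\label{thm:three}
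For every $k\ge3$ and every Ramanujan complex $X$,
\[
\rho^{(3)}(X)\ll q^{\binom k2-k+\frac32}.
\]
If $k$ is prime and $q$ is a square, then the reverse inequality holds for an infinite family of Ramanujan complexes.
\end{thm}

For $k=5$ the upper bound is the bound $O(q^{13/2})$ of \cite{hlmoz}, and we follow their plan of combining an edge bound with an estimate in a link. The new point is that the bound is attained. The extremal sets are the closed orbits constructed in \cite{kk}, which come from the subfield $\F_{\sqrt q}((t))$.

\subsection{The Flag Method}

The faces through a vertex correspond to flags of subspaces of $\F_q^k$. The Ramanujan property provides a vertex of $U$ with few neighbors of each color in $U$. So we need to bound the size of a family of flags in terms of its shadows.

For a family $\cZ$ of complete flags, let $\cZ_d$ be the set of $d$-dimensional subspaces that occur in it. For a permutation $\tau\in S_k$, let $\inv(\tau)$ be its number of inversions, and put
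\[
s_d(\tau)=\#\{(a,b):a\le d<b,\ \tau(a)>\tau(b)\}.
\]
The Schubert cell of $\tau$ has $q^{\inv(\tau)}$ flags and shadows of sizes $q^{s_d(\tau)}$. We prove that no family does much better than a Schubert cell. A slightly stronger version is Theorem~\ref{thm:flags}.

\begin{thm}[Shadows of families of flags]\label{thm:flags intro}
For every non-empty family $\cZ$ of complete flags in $\F_q^k$ there is $\tau\in S_k$ such that
\[
|\cZ|\ll q^{\inv(\tau)+k-1}\qquad\text{and}\qquad|\cZ_d|\gg q^{s_d(\tau)}\quad(1\le d\le k-1).
\]
\end{thm}

It is essential that a single permutation serves all $d$ at once. The closest earlier result that we know is the vector space analogue of the Kruskal--Katona theorem, due to Chowdhury and Patk\'os (\cite{cp}), which concerns the shadow of one family of subspaces. Our proof imitates the way in which the class of a subvariety is detected by generic translates of Schubert varieties (\cite{kleiman}). A second moment argument takes the place of transversality.

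\subsection{The Remaining Gap}

We do not determine the exponent exactly for every type. The error term in Theorem~\ref{thm:main} cannot simply be deleted. Indeed, for $k=3$ and $J=\Z/3\Z$ we have $\kappa(J)=1$, while closed orbits give density $\gg q^{3/2}$. These examples need a subfield of $\F_q$, which raises the following question.

\begin{question}
Fix $k$ and $J$. Is $\rho_J(X)\le q^{\kappa(J)+o(1)}$ as $q\to\infty$ through the primes?
\end{question}

\subsection*{Structure of this Article}

Section~\ref{sec:explicit} fixes conventions and constructs the sets that give the lower bound in Theorem~\ref{thm:main}. Section~\ref{sec:method} proves the theorem on flags and deduces the upper bound. Section~\ref{sec:applications} estimates $\kappa(J)$ and proves Theorems~\ref{thm:golden}, \ref{thm:chambers} and~\ref{thm:j}. Section~\ref{sec:three} proves Theorem~\ref{thm:three}, and does not use the theorem on flags.

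\section{Explicit Small Sets with Many Faces}\label{sec:explicit}

\subsection{The Building and its Ramanujan Quotients}\label{subsec:building}

Let $K=\F_q((t))$ and $\cO=\F_q[[t]]$. The vertices of the building $B$ of $\PGL_k(K)$ are the homothety classes $[\Lambda]$ of $\cO$-lattices in $K^k$. Its faces are given by chains
\[
\Lambda_1\subsetneq\dots\subsetneq\Lambda_m\subsetneq t^{-1}\Lambda_1.
\]
The color of $[g\cO^k]$ is minus the valuation of $\det g$, modulo $k$. The faces containing $[\Lambda]$ correspond to flags in $t^{-1}\Lambda/\Lambda\cong\F_q^k$. A subspace of dimension $d$ gives a neighbor whose color is larger by $d$.

Throughout, $X=\Gamma\backslash B$, where $\Gamma\le\PGL_k(K)$ is a cocompact lattice that preserves colors. We assume that every non-trivial element of $\Gamma$ moves every vertex a distance of at least $4$. Then $X$ is a simplicial complex with the same links as $B$, and each color class has $|X|/k$ vertices.

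For $1\le d\le k-1$, let $A_d$ be the operator that sums a function over the neighbors whose color is larger by $d$. The only consequence of the Ramanujan property that we use is
\begin{equation}\label{eq:ramanujan}
\|A_df\|_2\le\binom kd q^{d(k-d)/2}\|f\|_2\qquad\text{if $f$ sums to zero on each color class.}
\end{equation}
For this bound, and for the existence of such complexes with arbitrarily large injectivity radius, see \cite{lsv}.

We also use two standard counts. The number of $d$-dimensional subspaces of $\F_q^k$ lies between $q^{d(k-d)}$ and $4q^{d(k-d)}$. The number of complete flags lies between $q^{\binom k2}$ and $2^kq^{\binom k2}$.

\subsection{Horospherical Sets}

Our sets are orbits of a compact group of unipotent matrices. They lie on horospheres, as do the classical test functions for convolution operators on semisimple groups.

\begin{prop}\label{prop:horo}
For every $J$-word $w$ there is a non-empty finite set $U$ of vertices of $B$ that spans at least $\frac1m q^{\min_r\inv_r(w)}|U|$ faces of type $J$.
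\end{prop}

\begin{proof}
The group $\PGL_k(K)$ realizes every cyclic shift of the colors, so we may assume that $c_1=0$. For $x\in\Z^k$ put $\Lambda(x)=\bigoplus_a t^{-x_a}\cO e_a$. For $1\le r\le m$, define $x^r\in\{0,1\}^k$ by letting $x^r_a=1$ exactly when $w_a<r$. The vertices $v_r=[\Lambda(x^r)]$ form a face $\sigma$ of type $J$.

Let $N$ be the compact group of upper unitriangular matrices $g$ with $g_{ab}\in t^{-(b-a)}\cO$ for all $a<b$. It preserves colors. An element of $N$ has determinant $1$, so it fixes $v_r$ if and only if it maps $\Lambda(x^r)$ into itself. The stabilizer $N_r$ of $v_r$ is therefore given by
\[
g_{ab}\in t^{\,x^r_b-x^r_a}\cO\qquad(a<b).
\]
These conditions imply the conditions defining $N$, since $x^r_b-x^r_a\ge-1$. The stabilizer of $\sigma$ is $N_\sigma=\bigcap_rN_r$. Haar measure on the unitriangular group is the product of the additive Haar measures on the entries. Hence
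\begin{equation}\label{eq:index}
\log_q[N_r:N_\sigma]=\sum_{a<b}\Bigl(\max_{r'}\,(x^{r'}_b-x^{r'}_a)-(x^r_b-x^r_a)\Bigr).
\end{equation}

Consider the term of a pair $a<b$. It vanishes if $w_a=w_b$. If $w_a<w_b$, then $x^r_b-x^r_a$ equals $-1$ for $w_a<r\le w_b$ and $0$ otherwise. So the term equals $1$ when $w_a<r\le w_b$, and $0$ otherwise. If $w_a>w_b$, then $x^r_b-x^r_a$ equals $1$ for $w_b<r\le w_a$ and $0$ otherwise. So the term equals $0$ when $w_b<r\le w_a$, and $1$ otherwise. In all cases the term is the indicator of $w_b<_rw_a$, and \eqref{eq:index} equals $\inv_r(w)$.

The stabilizers are open in $N$, so all the orbits are finite, and
\[
|N\sigma|=q^{\inv_r(w)}|Nv_r|\qquad(1\le r\le m).
\]
The set $U=\bigcup_rNv_r$ contains every face in $N\sigma$, and $|U|\le m\,q^{-\min_r\inv_r(w)}|N\sigma|$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Apply Proposition~\ref{prop:horo} to a word attaining $\kappa(J)$. The size and the diameter of $U$ are bounded in terms of $k$ and $q$. If $X$ is large, then $U$ maps injectively to $X$ and its image is small.
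\end{proof}

\section{The Flag Method}\label{sec:method}

\subsection{Relative Position}

Let $F=(F_0\subset\dots\subset F_k)$ and $E=(E_0\subset\dots\subset E_k)$ be complete flags in $V=\F_q^k$. For $1\le a\le k$, let $j_a$ be the least $j$ with $F_a\subset F_{a-1}+E_j$, and put $\tau(a)=k+1-j_a$. Building up $F_d+E_j$ one step at a time gives
\begin{equation}\label{eq:position}
\dim(F_d\cap E_j)=\#\{a\le d:\tau(a)>k-j\}.
\end{equation}
The case $d=k$ shows that $\tau$ is a permutation. We write $\tau=\pos(F,E)$. With this normalization, generic flags have the identity as their position, and $\pos(E,E)$ is the order reversing permutation. We need three elementary facts.

\begin{enumerate}
\item[(P1)] \emph{Quotients.} Let $p=F_1$. Then $\tau(1)=R+1$ if and only if $p\subset E_{k-R}$ and $p\not\subset E_{k-R-1}$. Let $F/p$ and $E/p$ be the induced complete flags in $V/p$. For $a\ge2$ the condition defining $j_a$ can be read in $V/p$. Hence $\tau'=\pos(F/p,E/p)$ has the same relative order as $\tau(2),\dots,\tau(k)$. So the pair $(R,\tau')$ determines $\tau$, and $\inv(\tau)=R+\inv(\tau')$.

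\item[(P2)] \emph{Duality.} Define the dual flag by $F^*_d=F_{k-d}^\perp$. By \eqref{eq:position}, $\pos(F^*,E^*)$ is the permutation $a\mapsto k+1-\tau(k+1-a)$. It has the same number of inversions as $\tau$.

\item[(P3)] \emph{Shadows.} Fix $\tau$ and a subspace $W$ of dimension $d$, and let $E$ be uniformly random. Then
\[
\Pr[\pos(F,E)=\tau\text{ for some $F$ with }F_d=W]\le q^{-s_d(\tau)}.
\]
Indeed, by \eqref{eq:position} this event forces $j\mapsto\dim(W\cap E_j)$ to jump exactly on $S=\{k+1-\tau(a):a\le d\}$. By symmetry we may fix $E$ and choose $W$ at random. By echelon form, the number of subspaces with jump set $S$ is $q^e$, where
\[
e=\#\{(s,s'):s\in S,\ s'\notin S,\ s'<s\}=d(k-d)-s_d(\tau).
\]
There are at least $q^{d(k-d)}$ subspaces in total.
\end{enumerate}

\subsection{Hitting a Family of Flags}

Say that $\cZ$ has a \emph{free block of length $n$} if, for some $0\le d\le k-n$, it is closed under all changes of $F_{d+1},\dots,F_{d+n-1}$ that give a flag. Every family has a free block of length $1$.

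\begin{lem}\label{lem:hitting}
There are constants $\alpha_k,\beta_k>0$ with the following property. Let $\cZ$ be a non-empty family of complete flags in $\F_q^k$ with a free block of length $n$. Then there is $\tau\in S_k$ such that $|\cZ|\le\alpha_kq^{\inv(\tau)+k-n}$ and, for a uniformly random flag $E$,
\[
\Pr[\pos(F,E)=\tau\text{ for some }F\in\cZ]\ge\beta_k.
\]
\end{lem}

\begin{proof}
We use induction on $k$. If $n=k$, then $\cZ$ consists of all flags. We take the order reversing permutation. The probability is $1$, because $F=E$ is allowed, and $|\cZ|\le2^kq^{\binom k2}$. This also covers $k=1$.

Assume that $n<k$. By (P2) we may pass to the dual family, and so assume that the free block has $d\ge1$. For a line $p\subset V$, let
\[
\cZ^p=\{F/p:F\in\cZ,\ F_1=p\}.
\]
This family has a free block of length $n$. If it is non-empty, the induction hypothesis assigns to it a permutation $\tau_p\in S_{k-1}$.

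By the pigeonhole principle, there is $\tau'\in S_{k-1}$ such that the set $P=\{p:\tau_p=\tau'\}$ satisfies $\sum_{p\in P}|\cZ^p|\ge|\cZ|/(k-1)!$. Let $R$ be the integer with $q^R\le|P|<q^{R+1}$, so that $0\le R\le k-1$. Let $\tau$ correspond to $(R,\tau')$ as in (P1). Then
\[
|\cZ|\le(k-1)!\;q^{R+1}\,\alpha_{k-1}\,q^{\inv(\tau')+k-1-n}=(k-1)!\,\alpha_{k-1}\,q^{\inv(\tau)+k-n}.
\]

It remains to bound the probability. Choose $P_0\subset P$ with exactly $q^R$ elements. For $p\in P_0$, let $\cE_p$ be the event that both of the following hold:
\begin{enumerate}
\item[(i)] $p\subset E_{k-R}$ and $p\not\subset E_{k-R-1}$;
\item[(ii)] $\pos(F',E/p)=\tau'$ for some $F'\in\cZ^p$.
\end{enumerate}
By (P1), each $\cE_p$ implies the event in the lemma. Condition (i) has probability
\[
\frac{q^{k-R}-q^{k-R-1}}{q^k-1}\ge\frac12q^{-R}.
\]
The stabilizer of $p$ in $\mathrm{GL}(V)$ preserves (i) and acts transitively on the flags of $V/p$. So $E/p$ is uniform conditionally on (i), and $\Pr[\cE_p]\ge\frac12\beta_{k-1}q^{-R}$. In the other direction, for distinct $p,p'\in P_0$,
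\[
\Pr[\cE_p]\le\Pr[p\subset E_{k-R}]\le q^{-R},\qquad
\Pr[\cE_p\cap\cE_{p'}]\le\Pr[p+p'\subset E_{k-R}]\le q^{-2R}.
\]
Let $Y$ be the number of events $\cE_p$ that occur. Then $\E Y\ge\beta_{k-1}/2$ and $\E Y^2\le2$. By Cauchy--Schwarz, $\Pr[Y>0]\ge\beta_{k-1}^2/8$.
\end{proof}

We can now prove Theorem~\ref{thm:flags intro}, which is the case $n=1$ of the following.

\begin{thm}\label{thm:flags}
Let $\cZ$ be a non-empty family of complete flags in $\F_q^k$ with a free block of length $n$. Then there is $\tau\in S_k$ such that
\[
|\cZ|\le\alpha_kq^{\inv(\tau)+k-n}\qquad\text{and}\qquad|\cZ_d|\ge\beta_kq^{s_d(\tau)}\quad(1\le d\le k-1).
\]
\end{thm}

\begin{proof}
Take $\tau$ from Lemma~\ref{lem:hitting}. By (P3) and a union bound over $W\in\cZ_d$, the probability in that lemma is at most $|\cZ_d|q^{-s_d(\tau)}$.
\end{proof}

\subsection{From Flags to Complexes}

The next lemma is the only place where the Ramanujan property is used. Let $\deg_d^U(v)$ be the number of neighbors of $v$ in $U$ whose color is larger than that of $v$ by $d$.

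\begin{lem}\label{lem:degenerate}
Every small set $U$ contains a vertex $v$ with
\[
\deg_d^U(v)\le k2^kq^{d(k-d)/2}\qquad\text{for all }1\le d\le k-1.
\]
\end{lem}

\begin{proof}
Write $1_U=f_0+f$, where $f_0$ is constant on each color class and $f$ sums to zero on each color class. The operator $A_d$ preserves both of these subspaces. We have $0\le f_0\le kq^{-k^2}$ and $\sum_xf_0(x)=|U|$. So \eqref{eq:ramanujan} gives
\[
\sum_{v\in U}\deg^U_d(v)=\langle A_df_0,f_0\rangle+\langle A_df,f\rangle
\le\Bigl(4kq^{d(k-d)-k^2}+\binom kdq^{d(k-d)/2}\Bigr)|U|\le2^kq^{d(k-d)/2}|U|.
\]
Hence the average over $v\in U$ of $\sum_d q^{-d(k-d)/2}\deg_d^U(v)$ is at most $k2^k$. Any vertex that is not above the average will do.
\end{proof}

A non-empty subset of a small set is small. So we may delete the vertices of $U$ one at a time, each time choosing the vertex of Lemma~\ref{lem:degenerate}, and charge every face to its first deleted vertex. This gives the following reduction.

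\begin{lem}\label{lem:reduction}
Put $d_r=n_1+\dots+n_{r-1}$. Call a family $\cF$ of flags in $\F_q^k$ with dimensions $d_2<\dots<d_m$ \emph{thin} if, for each $d\in\{d_2,\dots,d_m\}$, at most $k2^kq^{d(k-d)/2}$ subspaces of dimension $d$ occur in it. Suppose that every thin family has at most $M$ flags, whichever color of $J$ is listed first. Then $\rho_J(X)\le M$.
\end{lem}

To pass from permutations to words we need one identity. For a $J$-word $w$ and $2\le r\le m$, let $s^r(w)$ be the number of pairs $a<b$ with $w_a\ge r>w_b$. There are $d_r(k-d_r)$ pairs of positions with one letter below $r$ and one letter at least $r$. The orders $<_1$ and $<_r$ disagree on exactly these pairs. Therefore
\begin{equation}\label{eq:rotation}
\inv_r(w)=\inv_1(w)+d_r(k-d_r)-2s^r(w).
\end{equation}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
Let $\cF$ be a non-empty thin family. By Lemma~\ref{lem:reduction} it suffices to show that $|\cF|\ll q^{\kappa(J)+k-n(J)}$. This is trivial when $q$ is bounded in terms of $k$, so assume that $\sqrt q>k2^k/\beta_k$.

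Let $\cZ$ be the family of all complete flags that refine a member of $\cF$. It has a free block of length $n(J)$. Moreover $|\cZ|\ge q^h|\cF|$, where $h=\sum_i\binom{n_i}2$. Let $\tau$ be given by Theorem~\ref{thm:flags}. For $d=d_r$ with $2\le r\le m$ we get
\[
\beta_kq^{s_d(\tau)}\le|\cZ_d|\le k2^kq^{d(k-d)/2}.
\]
Both exponents lie in $\frac12\Z$, so our assumption on $q$ implies that $s_d(\tau)\le d(k-d)/2$.

Define a $J$-word by $w_{\tau(a)}=i$ whenever $d_i<a\le d_i+n_i$. The inversions of $w$ for the order $<_1$ correspond to the inversions of $\tau$ between different intervals $(d_i,d_i+n_i]$. Hence
\[
\inv_1(w)\ge\inv(\tau)-h,\qquad s^r(w)=s_{d_r}(\tau).
\]
By \eqref{eq:rotation}, $\inv_r(w)\ge\inv_1(w)$ for every $r$. Thus $\inv_1(w)\le\kappa(J)$, and
\[
|\cF|\le q^{-h}|\cZ|\le\alpha_kq^{\inv(\tau)-h+k-n(J)}\le\alpha_kq^{\kappa(J)+k-n(J)}.\qedhere
\]
\end{proof}

\section{Applications of the Flag Method}\label{sec:applications}

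\subsection{Nontransitive Dice}

We use the classical bound in the Steinhaus--Trybu{\l}a paradox.

\begin{thm}[Trybu{\l}a (\cite{trybula})]\label{thm:trybula}
If $Y_1,Y_2,Y_3$ are independent real random variables, then
\[
\min\{\Pr[Y_2<Y_1],\ \Pr[Y_3<Y_2],\ \Pr[Y_1<Y_3]\}\le\varphi-1.
\]
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:golden}]
Given a $J$-word $w$, let $Y_i$ be a uniformly random position of the letter $i$, chosen independently for $i=1,2,3$. Let $x,y,z$ be the three probabilities in Theorem~\ref{thm:trybula}, in that order. The numbers $\inv_1(w)$, $\inv_2(w)$ and $\inv_3(w)$, divided by $a^2$, are
\[
1+x+y-z,\qquad1+y+z-x,\qquad1+z+x-y.
\]
Their minimum is $1+x+y+z-2\max\{x,y,z\}$, which is at most $1+\min\{x,y,z\}\le\varphi$. So $\kappa(J)\le\varphi a^2$.

For the lower bound, consider the word
\[
w=2^{a-b}\,1^{b}\,3^{a}\,2^{b}\,1^{a-b},
\]
where exponents denote repetition. With $\theta=b/a$ we have $x=1-\theta^2$ and $y=z=\theta$. Take $b=\lfloor(\varphi-1)a\rfloor$. Then $x\ge\theta$, so the minimum above equals $2\theta+\theta^2$. This function takes the value $\varphi$ at $\theta=\varphi-1$, and its derivative on $[0,1]$ is at most $4$. So $\kappa(J)\ge\varphi a^2-4a$.

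For $a=3$, the word $211333221$ has $\inv_1=14$, $\inv_2=16$ and $\inv_3=14$. All the claims now follow from Theorem~\ref{thm:main}, as $k-n(J)=2a$.
\end{proof}

\subsection{Chambers}

Let $J=\Z/k\Z$. A $J$-word is then the inverse of a permutation $\tau$. After a cyclic relabeling of the letters we may assume that $\min_r\inv_r(w)$ is attained at $r=1$. So \eqref{eq:rotation} gives
\begin{equation}\label{eq:chamber kappa}
\kappa(J)=\max\{\inv(\tau):s_d(\tau)\le d(k-d)/2\text{ for all }d\}.
\end{equation}
Theorem~\ref{thm:chambers} follows from Theorem~\ref{thm:main} and the next lemma. The estimates in the lemma are those of Adin, Bagno and Roichman (\cite{abr}). We include short proofs in our notation.

\begin{lem}
For $J=\Z/k\Z$ we have $(\frac12-\frac\pi{16})k^2-O(k)\le\kappa(J)\le\frac13k^2$.
\end{lem}

\begin{proof}
Let $\tau$ satisfy the constraints in \eqref{eq:chamber kappa}, and let $\iota_{ab}$ be the indicator that $a<b$ is an inversion. For $a<b<c$ we have $\iota_{ab}+\iota_{bc}-\iota_{ac}\le1$. Summing over all triples gives
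\[
\sum_{a<b}\iota_{ab}\bigl(k-2(b-a)\bigr)\le\binom k3.
\]
Also $\sum_{a<b}\iota_{ab}(b-a)=\sum_ds_d(\tau)\le\frac12\binom{k+1}3$. Hence $k\inv(\tau)\le\binom k3+\binom{k+1}3\le k^3/3$.

For the lower bound, note that $s_d(\tau)=\sum_{a\le d}\tau(a)-\binom{d+1}2$. The constraints therefore say that all the partial sums of $\tau(a)-\frac{k+1}2$ are non-positive. Let $n=\lfloor k/2\rfloor$. Write the $n$ smallest values in decreasing order. Insert the $n$ largest values, also in decreasing order, so that the $i$-th of them comes after exactly
\[
u_i=\bigl\lceil\sqrt{i(2n-i)}\,\bigr\rceil
\]
small values. This is possible because $u_1\le\dots\le u_n=n$. If $k$ is odd, put the middle value first.

A prefix with $i\ge1$ large values contains at least $u_i\ge i$ small values. For even $k$ its centered sum is at most $\frac12\bigl(i(2n-i)-u_i^2\bigr)\le0$. For odd $k$ it is at most $\frac12\bigl(i(2n+1-i)-u_i(u_i+1)\bigr)\le0$. So the constraints hold. The number of pairs that are not inversions is
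\[
\sum_{i=1}^nu_i+O(k)=\frac\pi4n^2+O(k)=\frac{\pi}{16}k^2+O(k).\qedhere
\]
\end{proof}

\subsection{Chambers with Several Vertices in a Small Set}

A chamber contains exactly one face of each type. A face of type $J$ lies in $\asymp q^{\binom k2-\Delta(J)}$ chambers. Therefore
\begin{equation}\label{eq:rho j}
\rho^{(j)}(X)\asymp\max_{|J|=j}\ q^{\binom k2-\Delta(J)}\rho_J(X).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:j}]
For the lower bound take $J=\{0,1,\dots,j-1\}$. Its gaps are $1,\dots,1,n$ with $n=k-j+1$, and $\binom k2-\Delta(J)=\binom n2$. Let $w$ consist of $\lfloor n/2\rfloor$ copies of the letter $j$, then the letters $1,\dots,j-1$, and then the other $\lceil n/2\rceil$ copies of $j$. In each order $<_r$, each of the letters $1,\dots,j-1$ is inverted with one of the two runs of $j$. So $\kappa(J)\ge(j-1)(n-1)/2$. By Theorem~\ref{thm:main} and \eqref{eq:rho j}, we obtain the lower bound with the exponent
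\[
\binom n2+\frac{(j-1)(n-1)}2=\frac{k(k-j)}2=\binom k2-\frac{(j-1)k}2.
\]

For the upper bound let $|J|=j$, and put $e=k-n(J)\ge j-1$. By Theorem~\ref{thm:main} and \eqref{eq:rho j}, it suffices to show that
\begin{equation}\label{eq:goal}
\Delta(J)-\kappa(J)-e\ge\frac{(j-1)(k-j-1)}2.
\end{equation}
Since $k\ge12j$, the right hand side is at most $k^2/24$, and $k\ge24$.

A $J$-word has $\Delta(J)$ pairs of positions with distinct letters. The orders $<_1$ and $<_r$ disagree on $d_r(k-d_r)$ of them, so one of the two orders leaves at least half of those uninverted. Hence
\[
\Delta(J)-\kappa(J)\ge\frac{d_r(k-d_r)}2\qquad(2\le r\le j).
\]

Suppose that $e\le k/2$. List the colors so that the largest gap comes last, which makes $d_j=e$. The left hand side of \eqref{eq:goal} is then at least $e(k-e-2)/2$. This is a concave function of $e\in[j-1,k/2]$. At $e=j-1$ it equals the right hand side of \eqref{eq:goal}, and at $e=k/2$ it equals $k(k-4)/8\ge k^2/24$.

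Suppose that $e>k/2$. Then every gap is less than $k/2$, so some $d_r$ lies in $[k/4,3k/4]$. The left hand side of \eqref{eq:goal} is at least $3k^2/32-k$, which is at least $k^2/24$.
\end{proof}

\section{The Exact Exponent for Triangles}\label{sec:three}

\subsection{An Incidence Bound}

By Lemma~\ref{lem:reduction} and \eqref{eq:rho j}, the upper bound in Theorem~\ref{thm:three} follows from the next proposition.

\begin{prop}\label{prop:incidence}
Let $a,b,c\ge1$ with $a+b+c=k$, and put $\Delta=ab+bc+ca$. Let $\mathcal A$ and $\mathcal A'$ be sets of subspaces of $\F_q^k$ of dimensions $a$ and $k-c$, with
\[
|\mathcal A|\ll q^{a(k-a)/2},\qquad|\mathcal A'|\ll q^{c(k-c)/2}.
\]
Then the number $I$ of pairs $(V,W)\in\mathcal A\times\mathcal A'$ with $V\subset W$ satisfies $I\ll q^{\Delta-k+3/2}$.
\end{prop}

\begin{proof}
Duality exchanges $a$ and $c$, so we may assume that $a\le c$. Each $V$ lies in $\ll q^{bc}$ subspaces of dimension $k-c$, which gives $I\ll q^{\Delta-a(k-a)/2}$. Dually, $I\ll q^{\Delta-c(k-c)/2}$. We are therefore done unless both $a(k-a)$ and $c(k-c)$ are at most $2k-4$. In that case $a,c\in\{1,2,k-2\}$.

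For a subspace $W$ of dimension $k-c$, let $\nu(W)$ be the number of $V\in\mathcal A$ contained in $W$.

If $c=k-2$, then $a=b=1$ and $\Delta=2k-3$. Two distinct members of $\mathcal A$ span a unique $W$, so $\sum_W\nu(W)(\nu(W)-1)\le|\mathcal A|^2$. By Cauchy--Schwarz,
\[
I\le|\mathcal A'|+|\mathcal A|\sqrt{|\mathcal A'|}\ll q^{k-3/2},
\]
as required.

It remains to treat $a\le c\le2$ with $k\ge c+3$. Let $W$ be uniformly random among the $M\ll q^{c(k-c)}$ subspaces of dimension $k-c$. By Cauchy--Schwarz,
\begin{equation}\label{eq:variance}
I\le|\mathcal A'|\,\E\nu+\sqrt{|\mathcal A'|\,M\Var\nu}.
\end{equation}
The probability that $W$ contains a given subspace of dimension $e$ is
\[
p_e=\prod_{i=0}^{e-1}\frac{q^{k-c}-q^i}{q^k-q^i}\le q^{-ce}.
\]
The factors decrease with $i$ until one of them vanishes, so $p_{2a}\le p_a^2$. Thus pairs $V,V'$ with $V\cap V'=0$ make a non-positive contribution to the variance. It follows that $\E\nu\le|\mathcal A|q^{-ac}$, and that
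\[
\Var\nu\le|\mathcal A|q^{-c}\quad(a=1),\qquad
\Var\nu\le|\mathcal A|q^{-2c}+|\mathcal A|^2q^{-3c}\quad(a=2).
\]
Substituting into \eqref{eq:variance} gives the following bounds.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c}
(a,c)&\E\nu\ll&\Var\nu\ll&I\ll&\Delta-k+\frac32\\ \hline
(1,1)&q^{(k-3)/2}&q^{(k-3)/2}&q^{k-2}+q^{k-3/2}&k-\frac32\\
(1,2)&q^{(k-5)/2}&q^{(k-5)/2}&q^{(3k-9)/2}+q^{(7k-17)/4}&2k-\frac{11}2\\
(2,2)&q^{k-6}&q^{2k-10}&q^{2k-8}+q^{(5k-16)/2}&3k-\frac{21}2
\end{array}
\]
In the last two rows $k\ge5$. So in every row both exponents in the bound for $I$ are at most $\Delta-k+\frac32$.
\end{proof}

\subsection{Closed Orbits}

Let $q=q_0^2$, let $H=\SL_k(\F_{q_0}((t)))$, and let $B_H$ be the building of $H$. Extension of scalars embeds $B_H$ in $B$ as a subcomplex, and the embedding preserves colors. We use the following result, with the numbering of the full version of \cite{kk}.

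\begin{thm}[Kamber and Kaufman ({\cite[Theorem 3.7, Proposition 4.1 and Subsection 4.2]{kk}})]\label{thm:kk}
Let $k$ be prime. There is a sequence of cocompact lattices $\Gamma\le\SL_k(K)$ such that the quotients $X=\Gamma\backslash B$ are Ramanujan complexes with injectivity radius tending to infinity, $\Gamma\cap H$ is a cocompact lattice in $H$, and $(\Gamma\cap H)\backslash B_H$ has $O(|X|^{1/2})$ vertices.
\end{thm}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:three}]
Let $X$ be as in Theorem~\ref{thm:kk}, and let $J$ be any type. Let $U$ be the image in $X$ of the set of vertices of $B_H$ with color in $J$. Then $|U|=O(|X|^{1/2})$, so $U$ is small for all but finitely many members of the sequence.

A vertex of $B_H$ with color in $J$ lies in at least $q_0^{\Delta(J)}$ faces of $B_H$ of type $J$. The projection to $X$ is injective on the faces through a given vertex. So every vertex of $U$ lies in at least $q^{\Delta(J)/2}$ faces of $X_J(U)$, and
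\[
\rho_J(X)\ge\frac{1}{|J|}\,q^{\Delta(J)/2}.
\]
Now take $J=\{0,1,2\}$, for which $\Delta(J)=2k-3$. By \eqref{eq:rho j},
\[
\rho^{(3)}(X)\gg q^{\binom k2-\Delta(J)/2}=q^{\binom k2-k+\frac32}.\qedhere
\]
\end{proof}

\end{document}
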